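\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A sharp Maurey theorem for operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junge and Lee showed that every cb-map from $B(H)$ into $OH$ is $(q,cb)$-summing for $q>2$. Junge and Parcet extended this by factoring completely $(p,1)$-summing maps on $C^*$-algebras through $L_q$ for $q>p$. We find the best constants in these factorizations up to absolute factors. In the general theorem the constant is of order $(q-1)/(q-p)$, which is larger than in the commutative theory. For cb-maps into a noncommutative $L_p$ space it is of order $(q/(q-p'))^{1/2}$ if $1<p\le2$, and of order $\sqrt{q(q-2)}/(q-p)$ if $2\le p<\infty$. The proofs rest on an endpoint result, a matricial version of Pisier's domination theorem for $(p,1)$-summing maps.
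\end{abstract}

\maketitle

\section{Introduction}

A large part of operator space theory asks which factorization theorems for Banach spaces survive when bounded maps are replaced by completely bounded ones. For Grothendieck's theorem the answer is due to Pisier and Shlyakhtenko \cite{PS} and to Haagerup and Musat \cite{HM}. Summing maps behave differently: Junge \cite{J05} showed that a cb-map from $B(H)$ into the operator Hilbert space $OH$ need not be completely $2$-summing. The right model turned out to be Maurey's theorem, and this paper is about its sharp form.

We begin with the commutative picture. Maurey \cite{Mau} proved that a $(p,1)$-summing map $T$ on $C(K)$ is $q$-summing for all $q>p$. This covers every bounded map into a space of cotype $p$. Pisier \cite{P86} found the endpoint: $T$ factors through a Lorentz space $L_{p,1}$. For fixed $p>1$, H\"older's inequality then gives
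\begin{equation}\label{classical}
\pi_q(T)\le c_p\,(q-p)^{-1/p'}\,\pi_{p,1}(T),\qquad p<q\le 2p,
\end{equation}
where $p'$ is the conjugate index.

Let now $A$ be a $C^*$-algebra, $X$ an operator space and $T:A\to X$ a linear map. Its $(q,cb)$-summing, completely $q$-summing and completely $(p,1)$-summing norms are
\begin{align*}
\pi_{q,cb}(T)&=\norm{id\otimes T:\ell_q\otimes_{\min}A\to\ell_q(X)},\\
\pi_q^o(T)&=\norm{id\otimes T:S_q\otimes_{\min}A\to S_q(X)},\\
\pi^{cb}_{p,1}(T)&=\norm{id\otimes T:\ell_1\otimes_{\min}A\to\ell_p(X)}_{cb}.
\end{align*}
We write $\mu_q(T)$ for the infimum of $\norm{w}_{cb}$ over all factorizations
\[T(x)=w(d^{1/2q}xd^{1/2q}),\]
where $d\in L_1(A^{**})$ is the density of a state and $w:L_q(A^{**})\to X$. For $A=B(H)$ we have $\pi_{q,cb}\le\pi_q^o\le\mu_q$ (Lemma \ref{lem-order}).

The main theorem of Junge and Lee \cite{JL} states that a cb-map $u:B(H)\to OH$ satisfies
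\begin{equation}\label{JL}
\pi_{q,cb}(u)\le c_0\Big(\frac q{q-2}\Big)^{1/2}\norm{u}_{cb},\qquad q>2.
\end{equation}
They asked whether $u$ is completely $q$-summing. Junge and Parcet \cite{JP} answered this affirmatively. More generally, they proved
\begin{equation}\label{JP}
\mu_q(T)\le c(p,q)\,\pi_{p,1}^{cb}(T),\qquad 1\le p<q<\infty,
\end{equation}
with an unspecified constant $c(p,q)$.

Our first result shows that \eqref{JL} holds for the largest norm $\mu_q$, with a constant of the same order. It also gives the optimal order for every noncommutative $L_p$ space in place of $OH$. In the statements below, $c_0$ is an absolute constant.

\begin{thm}\label{thm-Lp}
Let $1<p<\infty$ and $\max(p,p')<q<\infty$, and put
\[K(p,q)=\Big(\frac q{q-p'}\Big)^{1/2}\ \text{ if }p\le2,\qquad
K(p,q)=\frac{\sqrt{q(q-2)}}{q-p}\ \text{ if }p\ge2.\]
\begin{itemize}
\item[(1)] For every $C^*$-algebra $A$, von Neumann algebra $\N$ and cb-map $u:A\to L_p(\N)$ we have $\mu_q(u)\le c_0K(p,q)\norm{u}_{cb}$.
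\item[(2)] There are $m,k$ and a nonzero map $u:M_m\to S_p^k$ with $\pi_{q,cb}(u)\ge c_0^{-1}K(p,q)\norm{u}_{cb}$.
\end{itemize}
\end{thm}

The summing norms decrease with $q$, so no such estimate holds for $q\le\max(p,p')$. The finiteness of the constant in (1) can be derived from \cite{JP}, and for $p=2$ part (2) is implicit in the computations of \cite{JL}. The new point is the order of the constant for $\mu_q$ and $\pi_q^o$ in the whole range. The singularity at the critical index has exponent $1/2$ for $p\le2$ and exponent $1$ for $p>2$.

The second result determines the constant in \eqref{JP}.

\begin{thm}\label{thm-general}
Let $1\le p<q<\infty$.
\begin{itemize}
\item[(1)] Every map $T$ from a $C^*$-algebra into an operator space satisfies
\[\mu_q(T)\le c_0\,\frac{q-1}{q-p}\,\pi_{p,1}^{cb}(T).\]
\item[(2)] There are $m,k$ and a nonzero completely positive map $T:M_m\to\ell_\infty^k$ with $\pi_{q,cb}(T)\ge c_0^{-1}\frac{q-1}{q-p}\,\pi_{p,1}^{cb}(T)$.
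\end{itemize}
\end{thm}

Thus the classical rate \eqref{classical} fails for operator spaces whenever $p>1$. Behind both theorems is a characterization at the endpoint $q=p$. For a functional $\omega$ on $A$, a matrix $D\in M_n$ and $x\in M_n(A)$, put $\omega_D(x)=\tr(D[\omega(x_{ij})])$ and $T(x)=[T(x_{ij})]$.

\begin{thm}\label{thm-endpoint}
Let $1\le p<\infty$ and let $T:A\to X$ be completely $(p,1)$-summing. There is a state $\omega$ on $A$ such that, with $K=8\pi_{p,1}^{cb}(T)$,
\begin{equation}\label{dom}
\norm{D_1^{1/2p}\,T(\alpha\beta)\,D_2^{1/2p}}_{S_p^n(X)}\le K\,\omega_{D_1}(\alpha\alpha^*)^{1/2p}\,\omega_{D_2}(\beta^*\beta)^{1/2p}
\end{equation}
for all $n$, all positive $D_1,D_2\in M_n$ and all contractions $\alpha,\beta\in M_n(A)$. Conversely, if $A=B(H)$ and \eqref{dom} holds for some state and some $K$, then $\pi_{p,1}^{cb}(T)\le K$.
\end{thm}

The proofs in \cite{JL,JP} go through embeddings into noncommutative $L_1$ spaces and Rosenthal type inequalities. Ours use neither, but they adapt several older ideas. Differentiating at an almost extremal family is Pisier's method in \cite{P86}, and combining cotype with fourth moments goes back to \cite{P78}. Using auxiliary density matrices to detect the modular spectrum is in the spirit of \cite{HM,RV}. Passing from complex to real interpolation by a Fourier transform is due to Peetre \cite{Pe}.

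Section \ref{sec-prelim} fixes notation. Section \ref{sec-extremal} contains the extremal argument and the proof of Theorem \ref{thm-endpoint}. The upper estimates of Theorems \ref{thm-general} and \ref{thm-Lp} are proved in Sections \ref{sec-density} and \ref{sec-Lp}. The last section constructs the examples.

\section{Preliminaries and Notations}\label{sec-prelim}

Our references are \cite{P03} for operator spaces and \cite{PX} for Haagerup's $L_p$ spaces. We write $a\lesssim b$ if $a\le cb$ for an absolute constant $c$. A density matrix is a positive matrix of trace one. Once $p$ is fixed, we put
\[T_D(x)=D^{1/2p}T(x)D^{1/2p}\in S_p^n(X),\qquad D\in M_n^+,\ x\in M_n(A).\]

We use the following facts from \cite{P98}; see also \cite[Section 1.3]{X06}. There are isometric identities
\begin{gather*}
S_p^m(S_p^n(X))=S_p^{mn}(X),\qquad S_p^n(X)^*=S_{p'}^n(X^*),\\
S_p^n(\ell_p(X))=\ell_p(S_p^n(X)),\qquad S_p^n(L_p(\N))=L_p(M_n\otimes\N).
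\end{gather*}
The space $S_p^n(X)$ is a contractive $M_n$-bimodule, and the norm of a block diagonal matrix is the $\ell_p$-sum of the norms of its blocks. The cb-norm of a map $w$ equals $\sup_n\norm{id_{S_p^n}\otimes w}$. If $p<q\le\infty$ and $\frac1r=\frac1p-\frac1q$, then
\begin{equation}\label{sup}
\norm{y}_{S_q^n(X)}=\sup\big\{\norm{ayb}_{S_p^n(X)}:\norm{a}_{2r}=\norm{b}_{2r}=1\big\},
\end{equation}
where $S_\infty^n(X)=M_n(X)$. In particular,
\begin{equation}\label{lqmin}
\norm{(x_g)}_{\ell_q\otimes_{\min}M_m}=\sup\Big\{\Big(\sum_g\norm{ax_gb}_q^q\Big)^{1/q}:\norm{a}_{2q}=\norm{b}_{2q}=1\Big\}.
\end{equation}

Let $\varphi$ be a faithful normal positive functional on a von Neumann algebra $\M$, with density $\rho$. Embed $\M$ in $L_1(\M)$ by $x\mapsto\rho^{1/2}x\rho^{1/2}$, and in $L_2(\M)$ by $x\mapsto x\rho^{1/2}$. Kosaki's theorem \cite{Ko} and reiteration give
\begin{equation}\label{kosaki}
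\norm{x}_{[\M,L_1]_{1/q}}=\|\rho^{1/2q}x\rho^{1/2q}\|_q,\qquad
\norm{x}_{[\M,L_2]_{1/q}}=\|x\rho^{1/2q}\|_{2q}.
\end{equation}

Let $(\eps_k)$ be independent and uniform on the unit circle, and let $s=\max(p,2)$. The spaces $L_p(\N)$ have cotype $s$ (see \cite[Section 5]{PX}):
\begin{equation}\label{cotype}
\sum_k\norm{z_k}_p^s\le c^s\,\E\Big\|\sum_k\eps_kz_k\Big\|_p^s,
\end{equation}
where $c$ is absolute, and $c=1$ for $p\ge2$.

Inequalities such as \eqref{dom} extend from $A$ to $A^{**}$, with $T^{**}$ and the normal extension of $\omega$. Indeed, by Kaplansky's theorem every contraction is a strong$^*$ limit of contractions over $A$, and the left side is weak$^*$ lower semicontinuous. We make this extension without changing notation.

\begin{lem}\label{lem-order}
If $A=B(H)$, then $\pi_{q,cb}(T)\le\pi_q^o(T)\le\mu_q(T)$.
\end{lem}
\begin{proof}
The first inequality follows by restricting to diagonal matrices. For the second we need
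\[\|(1\otimes d^{1/2q})x(1\otimes d^{1/2q})\|_q\le\norm{x}_{S_q^n\otimes_{\min}B(H)}.\]
This is clear for $q=\infty$. Let $q=1$ and $\norm x\le1$. The factorization theorem for cb-maps from $M_n$ to $B(H)$ gives $x_{ij}=\sum_ka_{ik}b_{kj}$ with $\sum a_{ik}a_{ik}^*\le1$ and $\sum b_{kj}^*b_{kj}\le1$. H\"older's inequality then applies.

The general case follows from \eqref{kosaki}, after compressing by the support of $d$, and from the isometry
\[S_q^n\otimes_{\min}B(H)=[M_n(B(H)),S_1^n\otimes_{\min}B(H)]_{1/q}.\]
The latter holds by definition for the compact operators and passes to the bidual, as in the proof of \cite[Lemma 2]{P04}.
\end{proof}

\section{The extremal problem}\label{sec-extremal}

We consider two types of triples $(x,\sigma,\tau)$ in $M_n(A)$:
\begin{itemize}
\item[(I)] $x=\alpha\beta$, $\sigma=\alpha\alpha^*$ and $\tau=\beta^*\beta$ for some $\alpha,\beta\in M_n(A)$;
\item[(II)] $xx^*\le\sigma$ and $x^*x\le\tau$.
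\end{itemize}
Let $\widetilde A$ be the unitization of $A$. Each type is preserved by tensoring with an identity matrix. It is also preserved by
\[(x,\sigma,\tau)\mapsto(axb,\,a\sigma a^*,\,b^*\tau b)\]
for contractions $a,b\in M_n(\widetilde A)$. A finite family of triples is \emph{admissible} if $\sum_k\sigma_k\le1$ and $\sum_k\tau_k\le1$.

\begin{lem}\label{lem-extremal}
Fix one of the two types, and let $1\le p,s<\infty$. Suppose that
\[K=\sup\Big(\sum_k\norm{T_D(x_k)}^s\Big)^{1/s}<\infty,\]
where the supremum runs over all $n$, all density matrices $D\in M_n$ and all admissible families. Then there is a state $\omega$ on $A$ such that
\begin{equation}\label{additive}
\norm{T_E(x)}^s\le4sK^s\big(\omega_E(\sigma)+\omega_E(\tau)\big)
\end{equation}
for every density matrix $E$ and every triple with $\sigma,\tau\le1$.
\end{lem}

\begin{proof}
We may assume $K=1$. Given $\eta>0$, choose $D\in M_n$, an admissible family, and functionals $\xi_k$ on $S_p^n(X)$ with $\norm{(\norm{\xi_k})_k}_{s'}\le1$ and $\sum_k\xi_k(T_D(x_k))\ge1-\eta$. Define
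\[\Phi(a,b)=\sum_k\xi_k(T_D(ax_kb)),\qquad a,b\in\widetilde A.\]
For a density matrix $E\in M_m$ and $a,b\in M_m(\widetilde A)$, put $\Phi_E(a,b)=\sum_{i,j,l}E_{ji}\Phi(a_{il},b_{lj})$. Regard $a$, $b$ and $x_k$ as elements of $M_m\otimes M_n\otimes\widetilde A$. Then
\[\Phi_E(a,b)=\sum_k\tr\big[E^{1/p'}(id\otimes\xi_k)T_{E\otimes D}(ax_kb)\big],\]
and therefore $\abs{\Phi_E(a,b)}^s\le\sum_k\norm{T_{E\otimes D}(ax_kb)}^s$. In particular,
\begin{equation}\label{Phi1}
\abs{\Phi_E(a,b)}\le\norm a\norm b.
\end{equation}

Let $(x,\sigma,\tau)$ be a triple in $M_m(A)$ with $\sigma,\tau\le1$, and take $a=1-\sigma$, $b=1-\tau$. Since $a^2+\sigma\le1$ and $b^2+\tau\le1$, the triples $(ax_kb,a\sigma_ka,b\tau_kb)$ together with $(x,\sigma,\tau)$ form an admissible family in $M_{mn}(A)$. Diagonalizing $D$ shows that $\norm{T_{E\otimes D}(x)}=\norm{T_E(x)}$. Hence
\begin{equation}\label{Phi2}
\norm{T_E(x)}^s+\abs{\Phi_E(1-\sigma,1-\tau)}^s\le1.
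\end{equation}

Now replace $\Phi$ by a pointwise cluster point as $\eta\to0$. Then \eqref{Phi1} and \eqref{Phi2} still hold, and $\Phi(1,1)=1$. So $\phi=\Phi(\cdot,1)$ and $\psi=\Phi(1,\cdot)$ are states on $\widetilde A$. Put
\[t=\phi_E(\sigma)+\psi_E(\tau),\qquad c=\Phi_E(\sigma,\tau).\]
For $z=e^{\pm i\pi/3}$ we have $\abs{1-z}=1$, so $1-z\sigma$ and $1-z\tau$ are contractions. By \eqref{Phi1},
\[1\ge\re\Phi_E(1-z\sigma,1-z\tau)=1-\tfrac t2+\re(z^2c).\]
Adding the two inequalities gives $-\re c\le t$. Thus $\re\Phi_E(1-\sigma,1-\tau)\ge1-2t$, and \eqref{Phi2} yields
\[\norm{T_E(x)}^s\le1-(1-2t)_+^s\le2st.\]
Any state $\omega$ on $A$ which dominates the restriction of $(\phi+\psi)/2$ satisfies \eqref{additive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-endpoint}]
An admissible family of type (I) has norm at most one in $\ell_1\otimes_{\min}M_n(A)$. By \eqref{sup}, Lemma \ref{lem-extremal} applies with $s=p$ and $K\le\pi_{p,1}^{cb}(T)$.

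For $s=p$ both sides of \eqref{additive} are homogeneous of degree one in $E$, so it holds for all positive $E$. Apply it to
\[(e_{12}\otimes x,\ e_{11}\otimes\sigma,\ e_{22}\otimes\tau),\qquad E=\lambda D_1\oplus\lambda^{-1}D_2,\]
and minimize over $\lambda>0$. We obtain
\begin{equation}\label{product}
\|D_1^{1/2p}T(x)D_2^{1/2p}\|^p\le8pK^p\,\omega_{D_1}(\sigma)^{1/2}\omega_{D_2}(\tau)^{1/2}.
\end{equation}
Since $(8p)^{1/p}\le8$, this is \eqref{dom}.

Conversely, let $A=B(H)$. By the factorization theorem for cb-maps, a finite sequence in the unit ball of $\ell_1\otimes_{\min}M_n(A)$ has the form $(\alpha_k\beta_k)$ with $\sum\alpha_k\alpha_k^*\le1$ and $\sum\beta_k^*\beta_k\le1$. For density matrices $D_1,D_2$, inequality \eqref{dom} and Cauchy--Schwarz give
\[\sum_k\|D_1^{1/2p}T(\alpha_k\beta_k)D_2^{1/2p}\|^p\le K^p.\]
By \eqref{sup}, $\pi_{p,1}^{cb}(T)\le K$.
\end{proof}

Note that the passage from \eqref{additive} to \eqref{product} works for both types when $s=p$.

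\section{The change of density}\label{sec-density}

Let $1\le p<q<\infty$, and let $\omega$ be a state on $A$ with density $d$ and support $P\in A^{**}$. We first reduce the estimate of $\mu_q$ to an inequality for one functional.

\begin{lem}\label{lem-reduction}
Suppose that
\[\norm{T_D(x)}\le C\|(D\otimes d)^{1/2q}x(D\otimes d)^{1/2q}\|_q\]
for all $n$, all $x\in M_n(A)$ and all invertible density matrices $D\in M_n$. Then $\mu_q(T)\le3C$.
\end{lem}
\begin{proof}
Let $a,b,r$ be as in \eqref{sup}, and put $D=\frac13(\abs a^{2r}+\abs{b^*}^{2r}+\frac1n)$. The function $t^{1/r}$ is operator monotone, so $a=a_0D^{1/2r}$ and $b=D^{1/2r}b_0$ with $\norm{a_0},\norm{b_0}\le\sqrt3$. Hence
\[\norm{aT(x)b}_{S_p^n(X)}\le3\|T_D(D^{-1/2q}xD^{-1/2q})\|\le3C\|(1\otimes d^{1/2q})x(1\otimes d^{1/2q})\|_q.\]
By \eqref{sup}, the map $d^{1/2q}xd^{1/2q}\mapsto T(x)$ is well defined and has cb-norm at most $3C$. It extends to the closure $PL_q(A^{**})P$ of its domain, and we compose it with $z\mapsto PzP$.
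\end{proof}

The following notation is used until the end of Section \ref{sec-Lp}. Fix an invertible density matrix $D\in M_n$ and a norm one functional $\xi$ on $S_p^n(X)$, and put
\[\M=M_n(PA^{**}P),\qquad\varphi=\omega_D,\qquad\rho=D\otimes d,\qquad f=\xi\circ T_D.\]
Then $\varphi$ is a faithful normal state on $\M$ with density $\rho$, and $f$ is normal. If $T(x)=T(PxP)$ for all $x$, the hypothesis of Lemma \ref{lem-reduction} follows from
\begin{equation}\label{goal}
\abs{f(x)}\le C\|\rho^{1/2q}x\rho^{1/2q}\|_q,\qquad x\in\M,
\end{equation}
with $C$ independent of $D$ and $\xi$.

\begin{lem}\label{lem-product}
Inequality \eqref{goal} holds if $\abs{f(\alpha\beta)}\le C$ for all $\alpha,\beta\in\M$ with $\|\rho^{1/2q}\alpha\|_{2q}<1$ and $\|\beta\rho^{1/2q}\|_{2q}<1$.
\end{lem}
\begin{proof}
Gaussian averages of $\rho^{it}x\rho^{-it}$ converge weak$^*$ to $x$ and do not increase the right side of \eqref{goal}. So we may assume that $x$ is analytic for the modular group. Then $z=\rho^{1/2q}x\rho^{1/2q}$ lies in $\M\rho^{1/q}\cap\rho^{1/q}\M$. The square root is operator monotone, so $\abs z$ and $\abs{z^*}$ are dominated by a multiple of $\rho^{1/q}$.

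Let $z=U\abs z$ be the polar decomposition. It follows that $\abs{z^*}^{1/2}U=\rho^{1/2q}\alpha$ and $\abs z^{1/2}=\beta\rho^{1/2q}$ for some $\alpha,\beta\in\M$. Both elements have $L_{2q}$-norm $\norm z_q^{1/2}$, and their product is $z$. Hence $x=\alpha\beta$.
\end{proof}

Fix $\alpha,\beta$ as in the lemma and put $\theta=1/q$. The interpolation norm of an element of the intersection can be computed with functions whose values lie in a finite dimensional subspace of the intersection \cite[Lemma 2.5]{St}. By \eqref{kosaki}, there are therefore bounded continuous functions $F_1,F_2$ on the strip $0\le\re z\le1$, analytic inside and with values in a finite dimensional subspace of $\M$, such that
\begin{gather*}
F_1(\theta)=\alpha,\qquad F_2(\theta)=\beta,\qquad\norm{F_1(it)},\ \norm{F_2(it)}\le1,\\
\varphi\big((F_1F_1^*)(1+it)\big)\le1,\qquad\varphi\big((F_2^*F_2)(1+it)\big)\le1.
\end{gather*}
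We multiply them by
\[g(z)=\frac{4\theta(1-\theta)}{(z+\theta)(2-\theta-z)}.\]
We have $g(\theta)=1$. On each boundary line, $\abs g\le4$ and $\frac1{2\pi}\int\abs g^2\le\kappa$, where $\kappa=8\theta(1-\theta)$. Put
\[a(s)=\frac1{2\pi}\int_{\mathbb R}(gF_1)(c+it)\,e^{-(c+it)s}\,dt,\]
and define $b(s)$ in the same way from $F_2$. By Cauchy's theorem these functions do not depend on $c\in[0,1]$, so they are $O(\min(1,e^{-s}))$. Fourier inversion at $c=\theta$ gives
\[\alpha=\int e^{\theta s}a(s)\,ds,\qquad\beta=\int e^{\theta s}b(s)\,ds.\]
Plancherel's theorem at $c=0$ and $c=1$ gives
\begin{equation}\label{plancherel}
\begin{aligned}
\int a^*a\,ds&\le\kappa,&\qquad\int(1+e^{2s})\varphi(aa^*)\,ds&\le2\kappa,\\
\int bb^*\,ds&\le\kappa,&\int(1+e^{2s})\varphi(b^*b)\,ds&\le2\kappa.
\end{aligned}
\end{equation}

To return to matrices, put, for $j\in\mathbb Z$,
\[\nu_j^2=\int_j^{j+1}e^{2\theta s}ds,\qquad t_j=\max(1,e^{2j}),\qquad a_j=\nu_j^{-1}\int_j^{j+1}e^{\theta s}a(s)\,ds,\]
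and define $b_j$ likewise. By the operator Cauchy--Schwarz inequality, $a_j^*a_j\le\int_j^{j+1}a^*a$ and $a_ja_j^*\le\int_j^{j+1}aa^*$, and the same holds for $b_j$. Moreover,
\[\sum_j\nu_j^2t_j^{-1/p}\le e^2\int e^{2\theta s}\max(1,e^{2s})^{-1/p}ds=\frac{e^2q^2}{2(q-p)}.\]
Consequently every finite square matrix $[y_{ij}]$ over $\M$ satisfies
\begin{equation}\label{pairing}
\Big|f\Big(\sum_{i,j}\nu_i\nu_jy_{ij}\Big)\Big|\lesssim\frac{q^2}{q-p}\,\big\|[t_i^{1/2p}f(y_{ij})t_j^{1/2p}]\big\|_\infty.
\end{equation}

\begin{prop}\label{prop-upper}
If $T$ satisfies \eqref{dom} for a state $\omega$, then $\mu_q(T)\lesssim K\frac{q-1}{q-p}$.
\end{prop}
\begin{proof}
Taking one of the two factors in \eqref{dom} to be $1-P$ shows that $T(x)=T(PxP)$.

Restrict the indices to $\abs j\le l$. By \eqref{plancherel}, the column $(\kappa^{-1/2}a_j)$ and the row $(\kappa^{-1/2}b_j)$ are contractions, and
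\[\sum_jt_j\varphi(a_ja_j^*)\le2\kappa,\qquad\sum_jt_j\varphi(b_j^*b_j)\le2\kappa.\]
Complete the column and the row by zeros to square matrices. Apply \eqref{dom} with $D_1=D_2=\operatorname{diag}(t_j)\otimes D$, and then apply $id\otimes\xi$. This gives
\[\big\|[t_i^{1/2p}f(a_ib_j)t_j^{1/2p}]\big\|_p\le2^{1/p}K\kappa.\]
Insert this in \eqref{pairing} and let $l\to\infty$. Since $q^2\kappa=8(q-1)$, we obtain $\abs{f(\alpha\beta)}\lesssim K\frac{q-1}{q-p}$. Lemmas \ref{lem-product} and \ref{lem-reduction} finish the proof.
\end{proof}

Together with Theorem \ref{thm-endpoint}, this proves Theorem \ref{thm-general}(1).

\section{Maps into noncommutative $L_p$ spaces}\label{sec-Lp}

Here we prove Theorem \ref{thm-Lp}(1). Let $u:A\to L_p(\N)$ satisfy $\norm u_{cb}\le1$, and put $s=\max(p,2)$. An admissible family of type (I) satisfies $\norm{\sum\eps_kx_k}\le1$. By \eqref{cotype}, Lemma \ref{lem-extremal} therefore applies to $u$, for type (I), with $K\lesssim1$.

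For $p\ge2$ this gives \eqref{dom}, and Proposition \ref{prop-upper} yields $\mu_q(u)\lesssim\frac{q-1}{q-p}$. This is the required bound when $p\ge2$ and $q\ge3$. The remaining cases need a quadratic estimate, which for $p=2$ is the little Grothendieck theorem of \cite{PS,P04}.

\begin{prop}\label{prop-quadratic}
Let $1<p\le3$. There is a state $\omega$ on $A$ such that
\begin{equation}\label{quadratic}
\norm{u_E(y)}_p^s\lesssim\omega_E(yy^*)+\omega_E(y^*y)
\end{equation}
for all $m$, all density matrices $E\in M_m$ and all contractions $y\in M_m(A)$.
\end{prop}
\begin{proof}
Let $\omega'$ be the state just obtained for type (I), and let $E$ be a density matrix. For an arbitrary matrix $y=U\abs y$ over $A$, write $y=\int_0^\infty U_t\,dt$ with $U_t=U1_{(t,\infty)}(\abs y)$. Put
\[Q(y)=\omega_E'\big((yy^*)^2+(y^*y)^2\big).\]
The triple $(U_t,U_tU_t^*,U_t^*U_t)$ is of type (I) over $A^{**}$. Hence $\norm{u_E(U_t)}_p^s\lesssim\min(1,t^{-4}Q(y))$. Since $s\le3$, integration gives $\norm{u_E(y)}_p\lesssim Q(y)^{1/4}$.

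Now take an admissible family of type (II), and put $Y=\sum\eps_kx_k$. Then
\[\E(Y^*Y)^2=\Big(\sum_kx_k^*x_k\Big)^2+\sum_{j\ne k}x_j^*x_kx_k^*x_j\le2,\]
and likewise $\E(YY^*)^2\le2$. By \eqref{cotype},
\[\sum_k\norm{u_E(x_k)}_p^s\lesssim\E\,Q(Y)^{s/4}\lesssim1.\]
Lemma \ref{lem-extremal} for type (II) gives \eqref{quadratic}.
\end{proof}

We use the notation of Section \ref{sec-density} with this state and with $T=u$.

\subsection{The case $1<p\le2$}
Since $s=2$, inequality \eqref{quadratic} holds for all $y$. For $\lambda\in\mathbb R$, apply it to $e_{12}\otimes y$ and
\[E=(2\cosh(\lambda/2))^{-1}\big(e^{-\lambda/2}D\oplus e^{\lambda/2}D\big).\]
With $\eta_0=\frac14-\frac1{2p'}$, we get
\begin{equation}\label{lambda}
\norm{u_D(y)}_p\lesssim e^{\eta_0\abs\lambda}\big(e^{-\lambda/4}\omega_D(yy^*)^{1/2}+e^{\lambda/4}\omega_D(y^*y)^{1/2}\big).
\end{equation}
As $\eta_0<\frac14$, letting $\lambda\to\pm\infty$ shows that $u(x)=u(PxP)$.

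Let $\Delta$ be the modular operator on $L_2(\M)$, and let $v=\rho^{1/4}x\rho^{1/4}$ with $x\in\M$. Then $\Delta^tv=\rho^{1/4+t}x\rho^{1/4-t}$ for $\abs t\le\frac14$. In particular,
\[\varphi(xx^*)=\|\Delta^{1/4}v\|_2^2,\qquad\varphi(x^*x)=\|\Delta^{-1/4}v\|_2^2.\]
Put $\eta=\frac14-\frac1{2q}$. H\"older's inequality gives
\begin{equation}\label{holder}
\|\Delta^{\pm\eta}v\|_2\le\|\rho^{1/2q}x\rho^{1/2q}\|_q.
\end{equation}

The functions $\chi_k(t)=\max(0,1-\abs{t/p'-k})$, $k\in\mathbb Z$, form a partition of unity, and each is the Fourier transform of an integrable function. Integrating $\rho^{it}x\rho^{-it}$ against that function, we obtain $x_k\in\M$ with
\[v_k:=\rho^{1/4}x_k\rho^{1/4}=\chi_k(\log\Delta)v.\]
By \eqref{lambda} with $\lambda=0$ and the spectral theorem, $f(x)=\sum_kf(x_k)$.

For $k\ge1$ take $\lambda=(k-1)p'$. The spectral support of $v_k$ for $\log\Delta$ lies in $[\lambda,\lambda+2p']$, and $p'<q$. Hence
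\[e^{-\lambda/4}\|\Delta^{1/4}v_k\|_2+e^{\lambda/4}\|\Delta^{-1/4}v_k\|_2\lesssim e^{-\eta\lambda}\|\Delta^\eta v_k\|_2.\]
The case $k\le-1$ is symmetric. For $k=0$ take $\lambda=0$ and use $\|\Delta^{\pm1/4}v_0\|_2\lesssim\|\Delta^{\pm\eta}v_0\|_2$. Since $(\eta-\eta_0)p'=\frac{q-p'}{2q}$, inequality \eqref{lambda} gives, for every $k$,
\[\abs{f(x_k)}\lesssim e^{-\abs k(q-p')/2q}\big(\|\Delta^\eta v_k\|_2+\|\Delta^{-\eta}v_k\|_2\big).\]
Now sum over $k$, using Cauchy--Schwarz, $\sum\chi_k^2\le1$ and \eqref{holder}. This proves \eqref{goal} with $C\lesssim(q/(q-p'))^{1/2}$, as required.

\subsection{The case $2<p<q<3$}
As in \eqref{product}, and after rescaling $y$, inequality \eqref{quadratic} becomes
\begin{equation}\label{p2}
\|D_1^{1/2p}u(y)D_2^{1/2p}\|_p\lesssim\norm y^{1-2/p}\omega_{D_1}(yy^*)^{1/2p}\omega_{D_2}(y^*y)^{1/2p}.
\end{equation}
In particular $u(x)=u(PxP)$. We refine the proof of Proposition \ref{prop-upper} by averaging the kernel $a(s)b(t)$ along the diagonal. Put $\delta=1-2\theta=(q-2)/q$ and
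\[y(s,t)=2\delta\int_0^\infty e^{-(1+\delta)l}a(s-l)b(t-l)\,dl.\]
Suppose that $\re z,\re w\ge0$ and $\re(z+w)\le1$. Then the transform $\iint e^{zs+wt}y(s,t)\,ds\,dt$, taken in the $L_2$ sense on the boundary, equals
\[h(z+w)\,(gF_1)(z)\,(gF_2)(w),\qquad\text{where }h(\zeta)=\frac{2\delta}{1+\delta-\zeta}.\]
Since $h(2\theta)=1$, its value at $(\theta,\theta)$ is $\alpha\beta$.

For $c\in\{0,1\}$ we have $\frac1{2\pi}\int\abs{h(c+it)}^2dt\le2\delta$. Apply Plancherel's theorem for $(\re z,\re w)=(0,0)$, $(1,0)$ and $(0,1)$, with the bounds on $g$, $F_1$ and $F_2$. This gives
\begin{equation}\label{planch2}
\iint(1+e^{2s})\varphi(yy^*)\,ds\,dt\lesssim\delta,\qquad\iint(1+e^{2t})\varphi(y^*y)\,ds\,dt\lesssim\delta.
\end{equation}

Put
\[y_{ij}=(\nu_i\nu_j)^{-1}\int_i^{i+1}\!\!\int_j^{j+1}e^{\theta(s+t)}y(s,t)\,dt\,ds,\]
so that $\alpha\beta=\sum\nu_i\nu_jy_{ij}$, with absolute convergence. By \eqref{planch2} and Cauchy--Schwarz,
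\[\sum_{i,j}t_i\varphi(y_{ij}y_{ij}^*)\lesssim\delta,\qquad\sum_{i,j}t_j\varphi(y_{ij}^*y_{ij})\lesssim\delta.\]
For each fixed $l$, the matrix formed in the same way from $a(s-l)b(t-l)$ is a column times a row, and has norm at most $\kappa$ by \eqref{plancherel}. Hence every finite section of $[y_{ij}]$ has norm at most $2\delta\kappa$.

Apply \eqref{p2} to these sections with $D_1=D_2=\operatorname{diag}(t_j)\otimes D$, and then use \eqref{pairing}. We obtain
\[\abs{f(\alpha\beta)}\lesssim\frac{\delta^{1-2/p}\,\delta^{1/p}}{q-p}\le\frac{\delta^{1/2}}{q-p}\le K(p,q).\]
Lemmas \ref{lem-product} and \ref{lem-reduction} complete the proof of Theorem \ref{thm-Lp}(1).

\section{Examples for the lower estimates}\label{sec-examples}

\subsection{The case of column spaces}
Let $C_r$ be the column subspace of $S_r$. We need the following criterion \cite[Proposition 3]{P04}. If $\phi,\psi$ are states and
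\[\norm{u(y)}\le\phi(yy^*)^{1/2r}\psi(y^*y)^{1/2r'}\quad\text{for all }y,\]
then $u$ is a complete contraction into $C_r$.

\begin{prop}\label{prop-column}
Let $1<r\le2$ and $q>r'$. There is a nonzero map $u$ from a matrix algebra into $C_r$ with $\pi_{q,cb}(u)\gtrsim(q/(q-r'))^{1/2}\norm u_{cb}$.
\end{prop}
\begin{proof}
Let $R=2^{\lceil r'\rceil}$ and $N=\lfloor q/(q-r')\rfloor$, and let $G$ be a set with $R^{2N}$ elements. For $0\le i<N$ put
\[m_i=R^i,\qquad n_i=R^{2N-i},\qquad k_i=n_i/m_i.\]
The $m_i\times n_i$ matrices have an orthogonal basis $(x_{g,i})_{g\in G}$ of coisometries: use an orthogonal basis of unitaries in each of the $k_i$ square blocks. Let $J_i$ be the unitary from this Hilbert--Schmidt space onto $\ell_2(G)$ with $J_ix_{g,i}=m_i^{1/2}\delta_g$.

Let $A=B\big(\bigoplus_i(\C^{m_i}\oplus\C^{n_i})\big)$. For $y\in A$, let $y_i$ be its block from $\C^{n_i}$ to $\C^{m_i}$, and define
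\[u(y)=\sum_im_i^{-1/2r}n_i^{-1/2r'}J_iy_i\in C_r.\]
Let $\phi$ and $\psi$ be the sums of the normalized traces of the diagonal blocks $M_{m_i}$ and $M_{n_i}$ respectively. Both have mass $N$. The $i$-th term of $u(y)$ has norm at most
\[\min\big(\phi(yy^*)^{1/2}k_i^{-1/2r'},\ \psi(y^*y)^{1/2}k_i^{1/2r}\big).\]
Summing two geometric series gives $\norm{u(y)}\le4\phi(yy^*)^{1/2r}\psi(y^*y)^{1/2r'}$. Hence $\norm u_{cb}\le4N^{1/2}$.

For fixed $i$, the family $(x_{g,i})_g$ has norm one in $\ell_\infty\otimes_{\min}A$. We also have
\[\sum_g\norm{ax_{g,i}b}_2^2=m_i\norm a_2^2\norm b_2^2\qquad(a\in M_{m_i},\ b\in M_{n_i}).\]
By \eqref{lqmin}, its squared norm in $\ell_2\otimes_{\min}A$ is at most $m_i(m_in_i)^{1/2}=\abs Gk_i^{-1/2}$. By interpolation, its norm in $\ell_q\otimes_{\min}A$ is at most $\abs G^{1/q}k_i^{-1/2q}$.

The blocks form an $\ell_\infty$-direct sum. So the elements $x_g=\bigoplus_ik_i^{1/2q}x_{g,i}$ satisfy $\norm{(x_g)}_{\ell_q\otimes_{\min}A}\le\abs G^{1/q}$. On the other hand,
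\[\norm{u(x_g)}=\sum_ik_i^{1/2q-1/2r'}\ge NR^{-N(1/r'-1/q)}\ge NR^{-1/r'}\ge N/4.\]
Thus $\pi_{q,cb}(u)\ge N/4$.
\end{proof}

\subsection{The case of $\ell_\infty$}
Let $1<p<q<\infty$, and put
\[\gamma=\frac1{4pp'},\qquad L=\lceil4pp'\rceil,\qquad R=2^L,\qquad N=\Big\lfloor\frac{p-1}{q-p}\Big\rfloor.\]
Then $2\le R^\gamma\le4$ and $R\ge2^{16}$. Assume for now that $N\ge1$, and let $I=\{N,\dots,2N-1\}$.

Let $H=\bigoplus_{i\in I}H_i$ be a finite dimensional Hilbert space, and put $\Lambda=\bigoplus_iR^{-i}1_{H_i}$. Given a finite set $G$ and unit vectors $e_{g,i}\in H_i$, define
\[\zeta_g=\sum_{i\in I}R^{-i/2p}e_{g,i},\qquad T:B(H)\to\ell_\infty(G),\quad T(y)=(\zeta_g^*y\zeta_g)_{g\in G}.\]
The map $T$ is completely positive.

\begin{lem}\label{lem-maximal}
Suppose that
\begin{equation}\label{almost}
\abs{\langle e_{g,i},e_{g',i}\rangle}\le R^{-N/4}\qquad(g\ne g',\ i\in I).
\end{equation}
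Then $T$ satisfies \eqref{dom} with $K=196$ and the positive functional $\omega=\tr(\Lambda\,\cdot)$.
\end{lem}

\begin{proof}
\emph{Step 1: reduction.} Let $\beta\in M_n(B(H))$ be a contraction, let $D\in M_n^+$, and put $B_g=\beta(D^{1/2p}\otimes\zeta_g)$. It suffices to find $b\in M_n^+$ with
\[B_g^*B_g\le b\ \text{ for all }g,\qquad\norm b_p\le196\,\omega_D(\beta^*\beta)^{1/p}.\]
Indeed, $B_g$ is then a contraction times $b^{1/2}$. Apply this to $(\beta,D_2)$, and to $(\alpha^*,D_1)$, which gives a matrix $a$. The matrix in \eqref{dom} becomes $a^{1/2}Yb^{1/2}$ with $Y$ in the unit ball of $M_n(\ell_\infty(G))$, and \eqref{sup} gives the claim.

By continuity and homogeneity we may assume that $D$ is invertible and $\omega_D(\beta^*\beta)=1$. By finite dimensional convex duality, the least possible value of $\norm b_p$ is
\[\sup\Big\{\sum_g\tr(B_g^*B_gz_g):z_g\ge0,\ \Big\|\sum_gz_g\Big\|_{p'}\le1\Big\}.\]
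We may assume that $z=\sum z_g$ is invertible. Write $z_g=z^{1/2}c_gz^{1/2}$, so that $\sum c_g=1$.

For a family $h=(h_i)_{i\in I}$ in $M_n$, put $\abs h=(\sum h_i^*h_i)^{1/2}$, and let $\Theta(h)$ be the row
\[\Theta(h)=\Big(\sum_ih_ic_g^{1/2}\otimes e_{g,i}\Big)_{g\in G}:\ell_2(G;\C^n)\to\C^n\otimes H.\]
We must show that
\begin{equation}\label{toshow}
\norm{\beta\,\Theta(h)}_2\le14\qquad\text{for }h_i=(R^{-i}D)^{1/2p}z^{1/2}.
\end{equation}

\emph{Step 2: almost orthogonality.} Define $p_0\in(1,p)$ by $\frac1{2p_0}=\frac1{2p}+\gamma$, and put $r=p_0'$. Then $r\le2p'$, so $\max(r,r')\le2pp'$. We claim that every family $h$ satisfies
\begin{equation}\label{Theta}
\norm{\Theta(h)}_2=\norm{\abs h}_2,\qquad\norm{\Theta(h)}_{2r}\le\sqrt2\,\norm{\abs h}_{2r}.
\end{equation}
The equality is immediate. For the inequality, let $W$ be the column $(c_g^{1/2})_g$, which is an isometry. The matrix $\Theta(h)^*\Theta(h)$ is the block diagonal part of $W\abs h^2W^*$ plus $\sum_i\Gamma_i(Wh_i^*h_iW^*)$. Here $\Gamma_i$ is the block Schur multiplier whose symbol is the Gram matrix of $(e_{g,i})_g$ minus the identity.

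The map $\Gamma_i$ has norm at most $2$ on $S_1$ and on $S_\infty$. By \eqref{almost}, it has norm at most $R^{-N/4}$ on $S_2$. Its norm on $S_r$ is therefore at most $2R^{-N/4pp'}\le2^{1-N}$. Since $1+N2^{1-N}\le2$, the claim follows.

\emph{Step 3: splitting.} For integers $j$ put
\[P_j=1_{[R^j,R^{j+1})}(D),\qquad Q_j=1_{[R^j,R^{j+1})}(z^{p'}),\qquad V_j=\sum_lP_{l+j}Q_l.\]
Then $\sum_jV_j=1$ and $\sum_jV_j^*V_j=1$. The matrices $\widetilde D=\sum_jR^{-j}DP_j$ and $\widetilde z=\sum_jR^{-j}z^{p'}Q_j$ lie between $1$ and $R$. For real $t$ we have
\[(R^{-i}D)^tV_{i+k}=R^{kt}\,\widetilde D^tV_{i+k}\,\widetilde z^{\,-t}z^{p't}.\]
Insert $1=\sum_kV_{i+k}$ between the two factors of $h_i$ in \eqref{toshow}. Use the last formula with $t=1/2p$ for $k<0$, and with $t=-\gamma$ for $k\ge0$. This gives $h_i=h_i'+(R^{-i}D)^{1/2p_0}h_i''$, where
\[h_i'=\sum_{k<0}R^{k/2p}\widetilde D^{1/2p}V_{i+k}\widetilde z^{\,-1/2p}z^{p'/2},\qquad
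h_i''=\sum_{k\ge0}R^{-k\gamma}\widetilde D^{-\gamma}V_{i+k}\widetilde z^{\,\gamma}z^{p'/2r}.\]
For each $k$ the column $(V_{i+k})_{i\in I}$ is a contraction, and $\tr z^{p'}\le1$. Hence
\[\norm{\abs{h'}}_2\le\sum_{k<0}R^{(k+1)/2p}\le2,\qquad\norm{\abs{h''}}_{2r}\le\sum_{k\ge0}R^{(1-k)\gamma}\le8.\]

With $\rho=D\otimes\Lambda$ we have $\Theta(h)=\Theta(h')+\rho^{1/2p_0}\Theta(h'')$. Since $\norm\beta_\infty\le1$ and $\|\beta\rho^{1/2}\|_2=1$, interpolation gives $\|\beta\rho^{1/2p_0}\|_{2p_0}\le1$. By H\"older's inequality and \eqref{Theta}, we conclude that $\norm{\beta\Theta(h)}_2\le2+8\sqrt2<14$.
\end{proof}

In the next lemma $\E_g$ denotes the average over $G$. We consider the condition
\begin{equation}\label{frame}
\E_g\,w_gw_g^*\le2,\qquad\text{where }w_g=\sum_{i\in I}R^{i/2}e_{g,i}.
\end{equation}

\begin{lem}\label{lem-test}
Let $(e_{g,i})$ and $(e'_{g,i})$ both satisfy \eqref{frame}, and define $\zeta_g$ and $\zeta'_g$ from them as above. If a map $u$ on $B(H)$ satisfies $\norm{u(y)}\ge|\zeta_g^*y\zeta_g'|$ for all $g$ and $y$, then $\pi_{q,cb}(u)\gtrsim N^{1+1/p}$.
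\end{lem}
\begin{proof}
Put $w_g(z)=\sum_iR^{iz/2}e_{g,i}$, and let $a\in B(H)$. For $\re z=0$ we have $\norm{aw_g(z)}\le N^{1/2}\norm a_\infty$. For $\re z=1$, the vector $w_g(z)$ is the image of $w_g$ under a unitary which does not depend on $g$. So \eqref{frame} gives $\E_g\norm{aw_g(z)}^2\le2\norm a_2^2$. By Stein interpolation,
\[\big(\E_g\norm{aw_g(1/q)}^{2q}\big)^{1/2q}\le2^{1/2q}N^{1/2q'}\norm a_{2q}.\]
The same holds for the second family. Put $x_g=w_g(1/q)w_g'(1/q)^*$. By \eqref{lqmin} and Cauchy--Schwarz,
\[\norm{(x_g)}_{\ell_q\otimes_{\min}B(H)}\le2\abs G^{1/q}N^{1/q'}.\]

With $\epsilon=\frac1p-\frac1q$, we also have $\norm{u(x_g)}\ge(\sum_iR^{-i\epsilon/2})^2\ge N^2R^{-2N\epsilon}$. Since $N\le R^N$, it follows that
\[\pi_{q,cb}(u)\ge\tfrac12N^{1+1/q}R^{-2N\epsilon}\ge\tfrac12N^{1+1/p}R^{-3N\epsilon}.\]
Finally $N\epsilon\le\frac{p-1}{pq}\le4\gamma$, so $R^{3N\epsilon}\le4^{12}$.
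\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}(2)]
If $\frac{q-1}{q-p}<2$, take the identity of $\C$. Otherwise $p>1$, $N\ge1$ and $\frac{q-1}{q-p}\le3N$.

Let $\dim H_i=R^i$, so that $m=\dim H\le R^{2N}$, and let $\abs G=4m^2$. Choose the coordinates of all the $e_{g,i}$ independently, equal to $\pm R^{-i/2}$ with equal probability. The expectation of $\norm{\E_gw_gw_g^*-1}_2^2$ is at most $m^2/\abs G=\frac14$. So \eqref{frame} fails with probability at most $\frac14$. By Hoeffding's inequality, \eqref{almost} fails with probability at most
\[2N\abs G^2\exp(-R^{N/2}/2)\le32R^{9N}\exp(-R^{N/2}/2)<\tfrac14,\]
because $R^N\ge2^{16}$. Fix a choice for which both conditions hold.

Since $\tr\Lambda=N$, Lemma \ref{lem-maximal} and Theorem \ref{thm-endpoint} give $\pi_{p,1}^{cb}(T)\le196N^{1/p}$. Lemma \ref{lem-test} with $e'=e$ gives $\pi_{q,cb}(T)\gtrsim N^{1+1/p}$.
\end{proof}

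\subsection{The case of $\ell_p$}

\begin{prop}\label{prop-lp}
Let $2<p<q$ and $N\ge1$. There is a nonzero map $u:B(H)\to\ell_p(G)$, with $H$ finite dimensional and $G$ finite, such that
\[\pi_{q,cb}(u)\gtrsim\frac{\sqrt{p(p-2)}}{q-p}\norm u_{cb}.\]
\end{prop}
\begin{proof}
Let $G=\{\pm1\}^{2NL}$ and $H_i=\ell_2(\{\pm1\}^{iL})$. Put
\[e_{g,i}=g_{iL+1}\,\delta_{(g_1,\dots,g_{iL})},\]
and define $e'_{g,i}$ in the same way from the reversed word. Then $\E_gw_gw_g^*=1$ for both families. For $i,j\in I$ we have $i+j\ge2N$, so the first $iL$ and the last $jL$ letters determine $g$. Hence the matrices $e_{g,i}(e'_{g,j})^*$, $g\in G$, are orthonormal in $S_2$.

Define $u(y)=(\zeta_g^*y\zeta_g')_g$. Lemma \ref{lem-test} gives $\pi_{q,cb}(u)\gtrsim N^{1+1/p}$, and it remains to estimate $\norm u_{cb}$.

We have $u(y)=(f(Y_g))_g$, where $Y_g=[e_{g,i}^*\,y\,e'_{g,j}]\in M_N$ and $f(Y)=\sum R^{-(i+j)/2p}Y_{ij}$. Apply Lemma \ref{lem-maximal} with a one-point index set and one-dimensional summands. It shows that $f$ satisfies \eqref{dom} with $K=196$ and $\omega(Y)=\sum R^{-i}Y_{ii}$.

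Write a contraction $Y\in M_n(M_N)$ as $\int_0^1U_t\,dt$, as in the proof of Proposition \ref{prop-quadratic}. Put $m_1(t)=\omega_{D_1}(U_tU_t^*)$ and $m_2(t)=\omega_{D_2}(U_t^*U_t)$. Then $\int2tm_1\,dt=\omega_{D_1}(YY^*)$ and $\int2tm_2\,dt=\omega_{D_2}(Y^*Y)$. By \eqref{dom} and H\"older's inequality,
\begin{align*}
\|D_1^{1/2p}f(Y)D_2^{1/2p}\|_p&\lesssim\int_0^1(m_1m_2)^{1/2p}dt\\
&\le\Big(\frac{p-1}{p-2}\Big)^{1/p'}\omega_{D_1}(YY^*)^{1/2p}\omega_{D_2}(Y^*Y)^{1/2p}.
\end{align*}

Now let $y\in M_n(B(H))$ be a contraction, and let $D_1,D_2$ be density matrices. We may take them diagonal after multiplying $y$ by unitaries. Each $Y_g$ is a contraction, and Bessel's inequality gives
\[\sum_g\omega_{D_1}(Y_gY_g^*)\le\tr\big((D_1\otimes\Lambda)yy^*\big)\le N.\]
In the same way $\sum_g\omega_{D_2}(Y_g^*Y_g)\le N$. Sum the $p$-th powers over $g$ and use \eqref{sup}. We get
\[\norm u_{cb}\lesssim\Big(\frac{p-1}{p-2}\Big)^{1/p'}N^{1/p}\lesssim\Big(\frac{p-1}{p-2}\Big)^{1/2}N^{1/p}.\]
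The last step holds because $x=\frac{p-2}{p-1}$ satisfies $\frac1{p'}-\frac12\le x$ and $x^{-x}\lesssim1$. Since $N\ge\frac{p-1}{2(q-p)}$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Lp}(2)]
Put $r=\min(p,p')$. The space $C_r$ is completely isometric to the column subspace of $S_p$ if $p\le2$, and to its row subspace if $p\ge2$. Proposition \ref{prop-column} therefore gives the lower bound $(q/(q-\max(p,p')))^{1/2}$. This settles the case $p\le2$.

For $p>2$, the inequality $q(q-2)\le2q(q-p)+p(p-2)$ gives
\[K(p,q)\le\sqrt2\,\Big(\frac q{q-p}\Big)^{1/2}+\frac{\sqrt{p(p-2)}}{q-p}.\]
The first term is attained, up to an absolute factor, by Proposition \ref{prop-column}. The second is at most $1$ if $N=0$. Otherwise it is attained by Proposition \ref{prop-lp}, since $\ell_p(G)$ is the diagonal of $S_p^{\abs G}$.
\end{proof}

\end{document}
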